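\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\iip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

\title{The Kovtun--Son--Starinets value as an upper bound on the holographic shear viscosity tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study the complete fourth-rank viscosity tensor of plasmas dual to static homogeneous black branes of Einstein gravity, in any dimension and with no rotational symmetry assumed. The branes may carry any combination of linear axions, magnetic fields, higher-form fluxes and charge, with exponential couplings to massless dilatons. We prove that every eigenvalue of the shear viscosity tensor obeys $0<\frac{\eta}{s}\le\frac{1}{4\pi}$, and that $\frac{1}{4\pi}$ is attained exactly by the strains that leave all fluxes invariant. The inequality extends to matter whose energy density is a geodesically convex function of the spatial metric and the scalars. It includes the modes that mix with one another and with the scalars. The proof rests on the convexity of the Hamiltonian constraint, which also shows that such a brane is fixed uniquely by its entropy, fluxes and boundary data. For the axion-deformed $\mathcal N=4$ plasma we find that the helicity-zero viscosity satisfies $\frac{3}{16\pi}<\frac{\eta_0}{s}<\frac{1}{4\pi}$ at every nonzero anisotropy.}

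\begin{document}
\maketitle

\section{\label{intro}Introduction}

Holography \cite{adscft} turns the transport coefficients of a strongly coupled plasma into a scattering problem on a black brane \cite{realtime}. Its best known outcome is the Kovtun--Son--Starinets (KSS) value $\eta/s=1/4\pi$ \cite{kss,iqballiu}. In a general state, however, the viscosity is a fourth-rank tensor. Mamo \cite{mamo} stressed this point and examined which components are universal. Applying the membrane paradigm to one decoupled graviton on a diagonal background, that work obtained $\eta^{x}{}_{y}{}^{x}{}_{y}/s=g^{xx}g_{yy}/4\pi$, evaluated at the horizon, and two other expressions for other positions of the indices.

Three kinds of result are now available when rotations or translations are broken by matter. First, the helicity-one viscosity of an axisymmetric plasma is a ratio of horizon metric components, and it falls below $s/4\pi$ in the examples driven by axions or magnetic fields \cite{rs,mamorg,critelli,jst}. Second, on an isotropic metric the shear mode obeys a single massive wave equation. Hartnoll, Ramirez and Santos \cite{hrs} showed that $\eta<s/4\pi$ if its mass squared is positive everywhere; see also \cite{abp}, and \cite{weakaniso} for a weakly anisotropic example. Third, for the coupled helicity-zero modes of a magnetized plasma, Demircik, Gallegos, G\"ursoy, J\"arvinen and Lier \cite{demircik} expressed the viscosities through derivatives of horizon data, extending \cite{gpr,eo}. Their formulae make positivity manifest but do not limit the size of those derivatives. To our knowledge, no upper bound has been proved for coupled modes, and hence none for the whole tensor of an anisotropic plasma.

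In this paper we prove such a bound and determine when it is saturated. Let the plasma live in $n\ge2$ spatial dimensions with constant metric $\gamma_{ij}$, and define
\begin{equation}\label{kubo}
\eta^{ijkl}=\lim_{\omega\to0}\frac{1}{2\omega}\int dt\,d^nx\,e^{i\omega t}\langle[T^{ij}(x),T^{kl}(0)]\rangle .
\end{equation}
A slow strain $\delta\gamma_{ij}=2\epsilon_{ij}(t)$ dissipates the power $\eta^{ijkl}\dot\epsilon_{ij}\dot\epsilon_{kl}$ per unit volume, whether or not momentum is conserved \cite{hrs}. The \emph{principal shear viscosities} $\eta_a$ are defined by $\eta^{ijkl}\epsilon_{kl}=2\eta_a\epsilon^{ij}$ with $\epsilon$ traceless. In an isotropic fluid they all equal the usual $\eta$. For the branes described in section \ref{actions} we show that
\begin{equation}\label{bound}
0<\frac{\eta_a}{s}\le\frac1{4\pi}\qquad\text{for every }a .
\end{equation}

The difficulty is that a general strain also perturbs $g_{tt}$ and the radial metric. Eliminating these components adds terms of the wrong sign to the mass matrix, so the argument of \cite{hrs} does not carry over. Our main observation is that the Hamiltonian constraint, written in proper radial distance, is convex in the remaining fields. This lets us rewrite the radial growth of any static strain as a sum of nonnegative terms.

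Section \ref{actions} sets out the models and derives the equation for all homogeneous strains. Section \ref{membrane} proves \eqref{bound}, finds the cases of equality, and gives a version for finite strains. Section \ref{applications} treats weak fluxes, D3-branes, M2-branes and holographic solids.

\section{\label{actions}Action and field equations}

\subsection{Models}

With the AdS radius set to one, we consider
\begin{equation}\label{action}
S=\frac1{16\pi G_N}\int d^{n+2}x\sqrt{-g}\,\Big[R+n(n+1)-\mathfrak g_{ab}(\phi)\,\partial\phi^a\!\cdot\partial\phi^b-\mathcal L(g,\phi,F)\Big].
\end{equation}
The $F^I$ are abelian field strengths of degrees $1\le p_I\le n$. The scalar $\mathcal L$ is built from its arguments algebraically, without the Levi-Civita tensor. The fields $\phi$, if present, take values in a complete, simply connected manifold $\mathcal S$ of nonpositive curvature. Our main example has flat $\mathcal S$ and
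\begin{equation}\label{standard}
\mathcal L=\frac12\sum_Ie^{\lambda_I\cdot\phi}\,|F^I|^2,\qquad |F|^2=\frac1{p!}F_{M_1\dots M_p}F^{M_1\dots M_p},
\end{equation}
with arbitrary constants $\lambda_I$.

We take each $F^I$ to be a constant form in the $x^i$ directions, and
\begin{equation}\label{ansatz}
ds^2=g^{(2)}(t,\rho)+G_{ij}(t,\rho)\,dx^idx^j,\qquad \phi=\phi(t,\rho),
\end{equation}
where $g^{(2)}$ is a metric on the $(t,\rho)$ plane. Thus $p_I=1$ is a linear axion and $p_I=2$ is a magnetic field. The matrix $G$ need not be diagonal.

This is a consistent truncation, time dependence included. The tensor $\partial\mathcal L/\partial F^I$ has only $x$ indices and does not depend on $x$, so its divergence vanishes. The components of the stress and Einstein tensors with exactly one $x$ index also vanish. On the ansatz, $\mathcal L$ becomes a function $E(G,\phi)$.

An electric charge density $q$ of a Maxwell field in \eqref{standard} is included as the dual $n$-form flux, which adds $q^2e^{-\lambda\cdot\phi}/(2\det G)$ to $E$. The same Maxwell field may also be magnetic, because its electric and magnetic parts have no index in common and produce no cross terms.

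Set $b=\frac12\ln\det G$ and regard $X=(e^{-2b/n}G,\phi)$ as a point of
\begin{equation}
\mathcal X=SL(n,\mathbb R)/SO(n)\times\mathcal S .
\end{equation}
A tangent vector is a pair $(h,\delta\phi)$, where $h=\frac12G^{-1}\delta G$ is traceless. Its squared norm is $\tr h^2+\mathfrak g_{ab}\delta\phi^a\delta\phi^b$. With this metric $\mathcal X$ is complete, simply connected and of nonpositive curvature. Our hypothesis on the matter is
\begin{equation}\label{convex}
E\ \text{is convex along the geodesics of }\ \mathbb R_b\times\mathcal X .
\end{equation}

The matter \eqref{standard} always satisfies \eqref{convex}. The geodesics are $\sigma\mapsto(Ge^{2\sigma h},\phi+\sigma\delta\phi)$, where $h$ is $G$-symmetric and may now have a trace. In an orthonormal eigenbasis of $h$, the function $E$ is a sum of exponentials of $\sigma$ with nonnegative coefficients. Explicitly,
\begin{equation}\label{hess}
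\frac{d^2E}{d\sigma^2}\Big|_{\sigma=0}=\frac12\sum_Ie^{\lambda_I\cdot\phi}\,\big|2\,h\cdot F^I-(\lambda_I\cdot\delta\phi)F^I\big|^2 ,
\end{equation}
where a matrix acts on a form by $(h\cdot F)(w_1,\dots,w_p)=\sum_kF(w_1,\dots,hw_k,\dots,w_p)$. Sums of exponentials are log-convex, so their products and positive powers satisfy \eqref{convex} as well.

With $U=E-n(n+1)$, the action reduces to
\begin{equation}\label{reduced}
S=\frac1{16\pi G_N}\int d^nx\,dt\,d\rho\,\sqrt{-g^{(2)}}\,e^{b}\Big[R^{(2)}+\big(1-\tfrac1n\big)(\partial b)^2-|\partial X|^2-U(b,X)\Big].
\end{equation}
We write $\nabla U$ for the gradient along $\mathcal X$ and $U_b=\partial U/\partial b$. The field equations are
\begin{gather}
\Box e^b=-e^bU,\qquad \operatorname{div}(e^b\,dX)=\tfrac12e^b\,\nabla U,\label{eom1}\\
\Big[\Hess b+\tfrac1n\,db\otimes db+\ip{dX}{dX}\Big]_{\rm traceless}=0,\label{eom2}
\end{gather}
with the differential operators of $g^{(2)}$ and the connection of $\mathcal X$. The equation obtained by varying $b$ follows from these by the Bianchi identity wherever $db\ne0$.

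\subsection{Static branes}

Let $g^{(2)}=-N(\rho)^2dt^2+d\rho^2$, and introduce
\begin{equation}
A=Ne^b,\qquad H=A'/A,\qquad\theta=b',\qquad v=X',\qquad c=1+\tfrac1n .
\end{equation}
With $D$ the covariant derivative along $X(\rho)$, equations \eqref{eom1} and \eqref{eom2} become
\begin{align}
\theta'+H\theta&=-U,\label{bga}\\
Dv+Hv&=\tfrac12\nabla U,\label{bgb}\\
H\theta-\theta'&=c\theta^2+|v|^2 .\label{bgc}
\end{align}

By a \emph{brane} we mean a solution on $0\le\rho<\infty$, with $N>0$ for $\rho>0$, that has two properties.
\begin{enumerate}
\item There is a regular nondegenerate horizon at $\rho=0$. That is, $b$ and $X$ are smooth and even in $\rho$, while $N$ is smooth and odd with $N'(0)=2\pi T>0$.
\item It is asymptotically AdS. That is, $Ne^{-\rho}$ and $e^{b/n-\rho}$ tend to the same positive constant, $X$ tends to a limit $(\gamma,\phi_\infty)$, and $E$ and its first two derivatives decay exponentially along the solution. For \eqref{standard} this decay is automatic.
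\end{enumerate}
Then $\det\gamma=1$ and $s=e^{b(0)}/4G_N$. Integrating \eqref{bga} and \eqref{bgb} shows that $\theta\to n$ and that $v$ decays exponentially.

Equation \eqref{bgc} can be written as $(\theta/N)'=-(\theta^2/n+|v|^2)/N\le0$. Since $\theta$ is positive at large $\rho$, it follows that
\begin{equation}\label{thetapos}
\theta>0\ \text{ for }\rho>0,\qquad\theta'(0)>0 .
\end{equation}
In particular $v/\theta$ is smooth at the horizon.

We need two more relations. The difference of \eqref{bga} and \eqref{bgc} is the Hamiltonian constraint
\begin{equation}\label{ham}
2b''+c\,b'^2+|X'|^2+U(b,X)=0 .
\end{equation}
Their sum is $2H\theta=c\theta^2+|v|^2-U$. Differentiating this and using \eqref{bgb} and \eqref{bgc} gives
\begin{equation}\label{bgd}
H'+H^2=c(\theta'+H\theta)-\tfrac12U_b .
\end{equation}

\subsection{Homogeneous strains}

The combination $J=\delta X-v\,\delta b/\theta$ is invariant under diffeomorphisms of the $(t,\rho)$ plane; variables of this type are standard for domain walls \cite{bhm}. By \eqref{thetapos} we may choose the gauge
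\begin{equation}
\delta b=0,\qquad \delta X=J,\qquad g^{(2)}=-N^2e^{2\alpha}dt^2+e^{2\mu}d\rho^2,
\end{equation}
with $J,\alpha,\mu\propto e^{-i\omega t}$. For $\omega\ne0$, the $t\rho$ component of \eqref{eom2} and the first equation of \eqref{eom1} give
\begin{equation}\label{mu}
\theta\mu=\ip vJ,\qquad \theta(\alpha-\mu)'=-2U\mu-\ip{\nabla U}J .
\end{equation}
The other component of \eqref{eom2} is $\theta(\alpha+\mu)'=2\ip v{DJ}$, which follows from \eqref{mu}, \eqref{bga} and \eqref{bgb}. A reparametrization of $t$ sets $\alpha(\infty)=0$.

In this gauge the equation for $X$ reads
\begin{equation}
D_\rho\big(Ae^{\alpha-\mu}\partial_\rho X\big)-D_t\big(AN^{-2}e^{\mu-\alpha}\partial_tX\big)=\tfrac12Ae^{\alpha+\mu}\nabla U .
\end{equation}
Linearizing it and inserting \eqref{mu}, we obtain
\begin{gather}
\frac1AD(A\,DJ)+\frac{\omega^2}{N^2}J=\mathcal MJ,\label{master}\\
\mathcal MJ=\tfrac12\nabla_J\nabla U-\mathcal R(J,v)v+\mu\nabla U+\big(2U\mu+\ip{\nabla U}J\big)\frac v\theta ,\nonumber
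\end{gather}
where $\mathcal R$ is the curvature tensor of $\mathcal X$ and $\mu=\ip vJ/\theta$. The operator $\mathcal M$ is real, symmetric, smooth at the horizon and exponentially small at infinity. By a \emph{static solution} we mean a real solution of \eqref{master} at $\omega=0$ that is regular at $\rho=0$.

For a vector $Z=(\beta,Y)$ tangent to $\mathbb R_b\times\mathcal X$, define
\begin{equation}\label{Q}
\mathcal Q(Z,Z)=\tfrac12\Hess U(Z,Z)-\ip{\mathcal R(Y,v)v}{Y}\ \ge\ 0 .
\end{equation}
The first term is nonnegative by \eqref{convex}, and the second by the sign of the curvature. Identifying $J$ with $(0,J)$, we have
\begin{equation}\label{M}
\ip J{\mathcal MJ}=\mathcal Q(J,J)+2\mu\ip{\nabla U}J+2U\mu^2 .
\end{equation}
For the decoupled modes of \cite{mamo,rs,mamorg,critelli,jst,hrs,abp}, symmetry forces $\mu=0$. In general the second term of \eqref{M} has no definite sign, and the cosmological constant contributes negatively to the third.

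\section{\label{membrane}From the membrane to the boundary}

\subsection{Static strains grow outwards}

Equip the vectors $Z=(\beta,Y)$ with the norm $\|Z\|^2=c\beta^2+|Y|^2$ and the associated product $\iip{\cdot}{\cdot}$. Let
\begin{equation}
V=(\theta,v),\qquad \mathcal C[Z]=A\big(\|DZ\|^2+\mathcal Q(Z,Z)\big)\ge0 ,
\end{equation}
where $DZ=(\beta',DY)$. Differentiating \eqref{bgb} and \eqref{bgd} gives
\begin{equation}
\tfrac12D\nabla U=D^2v+HDv+H'v,\qquad \tfrac12(U_b)'=c(\theta''+H\theta'+H'\theta)-H''-2HH' .
\end{equation}
The curvature term drops out of the bilinear form $\mathcal Q(Z,V)$. Hence, for any $Z$,
\begin{equation}\label{zeromode}
A\big[\iip{DZ}{DV}+\mathcal Q(Z,V)\big]=\big(A\iip Z{DV}\big)'+AH'\iip ZV-A\beta\,(H''+2HH') .
\end{equation}
We use this for $Z=J$, and for $Z=V$ together with $\|V\|^2=H\theta-\theta'$. The results are
\begin{align}
A\big[\iip{DJ}{DV}+\mathcal Q(J,V)\big]&=\big(A\ip J{Dv}\big)'+AH'\theta\mu,\label{JV}\\
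\mathcal C[V]&=\big(A\iip V{DV}-A\theta H'\big)'.\label{VV}
\end{align}

Now let $J$ be a static solution. Fix a radius $\ell>0$ and define
\begin{equation}
\xi(\rho)=\int_\rho^\ell\mu\,d\tilde\rho,\qquad Z=J+\xi V .
\end{equation}
This is the same perturbation, written in the gauge where the radial coordinate measures proper distance from the surface $\rho=\ell$. Since $DZ=DJ+\xi DV-\mu V$, equations \eqref{JV} and \eqref{VV} give
\begin{gather}
\mathcal C[Z]=\mathcal C[J]+\Theta'+2A\mu\ip J{Dv}-2A\mu\ip{DJ}v+A\mu^2\|V\|^2,\label{expand}\\
\Theta=2A\xi\ip J{Dv}+A\xi^2\big(\iip V{DV}-\theta H'\big).\nonumber
\end{gather}
Substitute $\ip{DJ}v=(\theta\mu)'-\ip J{Dv}$ and $\ip J{Dv}=\frac12\ip{\nabla U}J-H\theta\mu$. The last three terms of \eqref{expand} become
\begin{equation}
2A\mu\ip{\nabla U}J-3(A\theta)'\mu^2-2A\theta\mu\mu'=2A\mu\ip{\nabla U}J+2AU\mu^2-(A\theta\mu^2)',
\end{equation}
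where we used $(A\theta)'=-AU$. Up to a total derivative, these are the two indefinite terms of \eqref{M}. Therefore
\begin{equation}\label{local}
\mathcal C[Z]=A\big(|DJ|^2+\ip J{\mathcal MJ}\big)+\big(\Theta-A\theta\mu^2\big)'=\big(A\ip J{DJ}+\Theta-A\theta\mu^2\big)',
\end{equation}
where the second equality uses \eqref{master}.

At $\rho=\ell$ we have $\xi=0$, so $\Theta(\ell)=0$. At the horizon $A$ and $\theta$ vanish linearly and $H'=-\rho^{-2}+O(1)$, so $\Theta(0)=A'(0)\theta'(0)\xi(0)^2$. Integrating \eqref{local} from $0$ to $\ell$ yields
\begin{equation}\label{key}
\boxed{\ A\ip J{DJ}\Big|_{\ell}=A\theta\mu^2\Big|_{\ell}+A'(0)\,\theta'(0)\,\xi(0)^2+\int_0^\ell A\big(\|DZ\|^2+\mathcal Q(Z,Z)\big)\,d\rho\ }
\end{equation}
Every term on the right is nonnegative, by \eqref{thetapos} and \eqref{Q}. Since $\ell$ is arbitrary,
\begin{equation}\label{monotone}
|J(\rho)|\ \text{is nondecreasing for every static solution } J .
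\end{equation}

\subsection{The viscosity tensor}

We now evaluate \eqref{kubo} with the standard real-time prescription \cite{realtime}, using a conserved flux as in \cite{gpr}. After the Gibbons--Hawking term is added, the terms of \eqref{reduced} with radial derivatives are
\begin{equation}
Ae^{\alpha-\mu}\big[2\theta(N'/N+\alpha')+(1-\tfrac1n)\theta^2-|\partial_\rho X|^2\big].
\end{equation}
The perturbations of the momenta conjugate to $\alpha$ and $X$ are thus $2A\theta(\alpha-\mu)$ and $-2A[DJ+(\alpha-\mu)v]$. With \eqref{mu}, the quadratic on-shell action is
\begin{equation}
S_{\rm on\text{-}shell}=-\frac1{16\pi G_N}\int_{\rho\to\infty}dt\,d^nx\;A\big[\ip J{DJ}-\theta(\alpha-\mu)^2\big]+\text{contact terms}.
\end{equation}
In the retarded correlator $G_R$ one factor of each product is complex conjugated. The second term and the contact terms are then real, so
\begin{equation}\label{flux}
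\operatorname{Im}\big(G_R^{ijkl}\bar\epsilon_{ij}\epsilon_{kl}\big)=\frac{1}{8\pi G_N}\,A\operatorname{Im}\ip{\bar J}{DJ}.
\end{equation}
Here $\epsilon$ is traceless and $J$ is the ingoing solution with $J(\infty)=(\epsilon,0)$. The right-hand side is independent of $\rho$, because $\mathcal M$ is real and symmetric.

A trace part of $\epsilon$ amounts to a boundary Weyl transformation and a reparametrization of $t$. It is produced by a diffeomorphism of the $(t,\rho)$ plane, which changes neither $J$, nor the fluxes, nor $\phi_\infty$. It therefore contributes only contact terms, and $\eta^{ijkl}\gamma_{kl}=0$.

To control the limit $\omega\to0$, use a parallel orthonormal frame along $X(\rho)$ and write $J=e^{-i\omega r_*}\Psi$, with $r_*=-\int_\rho^\infty d\tilde\rho/N$. The ingoing condition says that $\Psi$ is regular at $\rho=0$. Equation \eqref{master} becomes
\begin{equation}
\Psi(\rho)=\Psi(0)+\int_0^\rho d\rho_2\int_{\rho_2}^\rho d\rho_1\,\frac{A(\rho_2)}{A(\rho_1)}\,e^{2i\omega[r_*(\rho_1)-r_*(\rho_2)]}\Big[\Big(\mathcal M+\frac{i\omega\theta}N\Big)\Psi\Big](\rho_2).
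\end{equation}
The function $A(\rho)\int_\rho^\infty d\rho_1/A(\rho_1)$ is bounded, and both $\mathcal M$ and $\theta/N$ are absolutely integrable on $(0,\infty)$. The iteration of this Volterra equation therefore converges uniformly for bounded real $\omega$. So the linear map $\mathcal T_\omega:\Psi(0)\mapsto\Psi(\infty)$ exists and is continuous in $\omega$.

By \eqref{monotone}, $|\mathcal T_0w|\ge|w|$ for all $w$. Hence $\mathcal T_\omega$ is invertible for small $\omega$, with a continuous inverse. At the horizon, $A\operatorname{Im}\ip{\bar J}{DJ}=-\omega e^{b(0)}|\Psi(0)|^2$. Since $\eta=-\lim_{\omega\to0}\operatorname{Im}G_R/\omega$, we find
\begin{equation}\label{horizon}
\eta^{ijkl}\epsilon_{ij}\epsilon_{kl}=\frac{s}{2\pi}\,|J(0)|^2=\frac s{2\pi}\Big(\tr h^2+\mathfrak g_{ab}\,\delta\phi^a\delta\phi^b\Big)_{\rho=0},
\end{equation}
where $J$ is the unique static solution with $J(\infty)=(\epsilon,0)$. This is the general tensor form of the horizon formulae of \cite{gpr,eo,hrs,demircik}. The new input is \eqref{monotone}, which gives $|J(0)|^2\le\tr\epsilon^2$. Also $J(0)=\mathcal T_0^{-1}(\epsilon,0)$ is nonzero for $\epsilon\neq0$. This proves \eqref{bound}.

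\subsection{The universal components}

Take the matter \eqref{standard}. Let $K=\frac12G^{-1}G'$, let $\dagger$ denote the adjoint with respect to $G(\rho)$, and write $|L|^2=\tr LL^\dagger$ for a matrix $L$. The connection and curvature of $\mathcal X$ are given by
\begin{equation}\label{symspace}
DJ=\big(h'+[K,h],\ \delta\phi'\big),\qquad-\ip{\mathcal R(J,v)v}J=\big|[K,h]\big|^2 .
\end{equation}

Suppose that $|J(0)|^2=\tr\epsilon^2$. Then $|J|$ is constant, so each term on the right of \eqref{key} vanishes for every $\ell$. The first term gives $\mu\equiv0$, so $Z=J$. The integral then gives $DJ=0$ and $\mathcal Q(J,J)=0$. By \eqref{symspace}, $[K,h]=0$, and so $h$ and $\delta\phi$ are constant. Their boundary values fix $h=\epsilon$ and $\delta\phi=0$. The vanishing of \eqref{hess} now gives $\epsilon\cdot F^I=0$ for all $I$.

For the converse, let $L$ be any constant traceless matrix with $L\cdot F^I=0$ for all $I$. The maps $G\mapsto e^{\sigma L^T}Ge^{\sigma L}$ are isometries of $\mathcal X$ that preserve $b$ and $U$. They take the brane to other branes with the same $N$ and $b$. Their generator is the Killing field $J=(\frac12(L+L^\dagger),0)$. Its Noether charge $A\ip vJ$ is constant and vanishes at the horizon, so $\mu=0$. Thus $J$ is a static solution, with $\alpha=\mu=0$. By \eqref{horizon}, the $\gamma$-symmetric part $\epsilon$ of $L$ satisfies
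\begin{equation}\label{noether}
\eta^{ijkl}\epsilon_{ij}\epsilon_{kl}=\frac s{4\pi}\big(\tr L^2+\tr LL^\dagger\big)_{\rho=0}=\frac s{2\pi}\Big(\tr L^2+\tfrac14|L-L^\dagger|^2\Big)_{\rho=0}.
\end{equation}
If a strain $\epsilon$ annihilates the fluxes, we may take $L=\epsilon$. Then \eqref{noether} is at least $(s/2\pi)\tr\epsilon^2$, and the upper bound forces equality. We have proved our main result.

\begin{theorem}\label{main}
Consider any brane of the theory \eqref{action} whose matter satisfies \eqref{convex}. Then $\eta^{ijkl}\gamma_{kl}=0$, and every nonzero traceless strain obeys
\begin{equation}
0<\eta^{ijkl}\epsilon_{ij}\epsilon_{kl}\le\frac s{2\pi}\,\epsilon_{ij}\epsilon^{ij}.
\end{equation}
Equivalently, all principal shear viscosities lie in $(0,s/4\pi]$. For the matter \eqref{standard}, the hypothesis \eqref{convex} holds for all fluxes, charges and couplings, and equality holds if and only if $\epsilon\cdot F^I=0$ for every $I$.
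\end{theorem}

The known closed formulae are special cases of \eqref{noether}. On a diagonal brane with $\gamma_{ij}=\delta_{ij}$, the choice $L=\partial_y\otimes dx$ gives
\begin{equation}\label{ratio}
\frac{\eta^{xyxy}}s=\frac1{4\pi}\,G^{xx}(0)\,G_{yy}(0)\qquad\text{if }\ dx\wedge\iota_{\partial_y}F^I=0\ \text{ for all }I .
\end{equation}
This is the mixed-index formula of \cite{mamo} and the helicity-one formula of \cite{rs,critelli,jst}, together with a condition for its validity.

The indices in \eqref{kubo} are moved with $\gamma$, so their position cannot affect the $\eta_a$. The other two expressions of \cite{mamo} refer the response to the horizon value of $\delta g_{xy}$ or $\delta g^{xy}$ instead of the boundary source. On the flux-free branes considered there, $\delta G_{xy}=G_{xx}(\rho)\,\delta\gamma_{xy}$. This rescaling enters squared and cancels the non-universal factors.

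\subsection{Finite strains}

The same convexity gives a nonlinear version of \eqref{monotone}. Comparing two solutions by their distance in a nonpositively curved target is the idea of Bunting's uniqueness proof, reviewed in \cite{hi}. Here the two solutions also have different metrics $g^{(2)}$, and the constraint \eqref{ham} controls this difference.

Take two branes with the same fluxes and the same $b(0)$. Fix $b_*>b(0)$ and let $b_k(\ell_k)=b_*$ for $k=1,2$. Extend $(b_2,X_2)$ evenly to $\rho<0$, and translate it so that $\ell_2$ is moved to $\ell_1$. It still solves \eqref{ham}. On $[0,\ell_1]$ put
\begin{equation}
\beta=b_2-b_1,\qquad Y_1=\exp_{X_1}^{-1}X_2 .
\end{equation}
Then $\beta(\ell_1)=0$. Also $\beta(0)\ge0$, because $b_1(0)$ is the minimum value of $b_2$.

At each $\rho$, join the two solutions by a geodesic $(b_\sigma,X_\sigma)$ with $0\le\sigma\le1$. The field $\partial_\rho X_\sigma$ is a Jacobi field along this geodesic, so its squared norm is convex in $\sigma$. The left-hand side of \eqref{ham} is therefore convex in $\sigma$. It vanishes at both ends, so its derivative at $\sigma=0$ is nonpositive:
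\begin{equation}
2\beta''+2c\theta\beta'+2\ip v{DY_1}+U_b\,\beta+\ip{\nabla U}{Y_1}\le0 .
\end{equation}
The background quantities here are those of the first brane. Multiplying by $A/2$ and using \eqref{bgb} and \eqref{bgd}, we get
\begin{equation}
\big(A\beta'-A'\beta+cA\theta\beta+A\ip v{Y_1}\big)'\le0 .
\end{equation}
At the horizon the bracket equals $-A'(0)\beta(0)\le0$. At $b=b_*$ we conclude that $\ip{v_1}{Y_1}\le\theta_1-\theta_2$. Exchanging the two branes gives $\ip{v_2}{Y_2}\le\theta_2-\theta_1$, where $Y_2=\exp_{X_2}^{-1}X_1$. The first variation formula for the distance then yields
\begin{equation}\label{finite}
\frac12\frac{d}{db_*}\operatorname{dist}(X_1,X_2)^2=-\frac{\ip{v_1}{Y_1}}{\theta_1}-\frac{\ip{v_2}{Y_2}}{\theta_2}\ge\frac{(\theta_1-\theta_2)^2}{\theta_1\theta_2}\ge0 .
\end{equation}
If the boundary data agree, \eqref{finite} forces $X_1=X_2$ and $\theta_1=\theta_2$ as functions of $b$. These determine $\rho=\int db/\theta$, and then \eqref{bgc} and the boundary normalization determine $N$. This proves the following statement.

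\begin{theorem}\label{unique}
Assume \eqref{convex}. For two branes with equal entropy density and equal fluxes, the distance in $\mathcal X$ between their horizon data is at most the distance between their boundary data. In particular, there is at most one brane of the form \eqref{ansatz} with given $s$, $F^I$, $\gamma$ and $\phi_\infty$.
\end{theorem}

\section{\label{applications}Applications}

\subsection{Weak fluxes}

Take the matter \eqref{standard} with $\phi_\infty=0$, and expand around the Schwarzschild--AdS brane. With $d=n+1$ and $r=e^{b/n}$, this brane has $r_h=4\pi T/d$ and
\begin{equation}
A\,d\rho=r^ndr,\qquad \frac{d\rho}A=\frac{dr}{r(r^d-r_h^d)} .
\end{equation}
The quantities $v$, $\mu$ and $DJ$ are of order $F^2$. At that order only $\mathcal Q(J,J)=\sum_Ir^{-2p_I}|\epsilon\cdot F^I|^2_\gamma$ contributes to the right of \eqref{key}. Integrating $(|J|^2)'=2\ip J{DJ}$ from the horizon to the boundary gives
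\begin{equation}\label{weak}
\eta^{ijkl}\epsilon_{ij}\epsilon_{kl}=\frac s{2\pi}\Big[\tr\epsilon^2-\sum_IC_{d,p_I}\frac{|\epsilon\cdot F^I|^2_\gamma}{r_h^{2p_I}}+O(F^4)\Big],
\end{equation}
where, in terms of the digamma function $\psi$,
\begin{equation}
C_{d,p}=\int_1^\infty\frac{2\,dr}{r(r^d-1)}\int_1^r\tilde r^{\,d-1-2p}\,d\tilde r=\frac{2\,[\psi(1)-\psi(2p/d)]}{d\,(d-2p)} .
\end{equation}
For $2p=d$ the limiting value is $\pi^2/3d^2$. As a check, take $d=3$ and two axions with orthogonal gradients of equal length $k$. Then \eqref{weak} gives
\begin{equation}
\frac{4\pi\eta}s=1-\Big(\frac{9\ln3}{16\pi^2}-\frac{\sqrt3}{16\pi}\Big)\frac{k^2}{T^2}+\dots,
\end{equation}
in agreement with eq.~(26) of \cite{hrs}.

\subsection{D3-branes}

For $n=3$ there are five principal shear viscosities. Regard each axion gradient and each magnetic field in \eqref{standard} as a vector $w_I$. For traceless $\epsilon$, the condition $\epsilon\cdot F^I=0$ means $\epsilon w_I=0$, while charge imposes no condition. Theorem \ref{main} gives a complete classification, valid at every nonzero temperature and every charge density:
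\begin{center}
\begin{tabular}{c|c|c}
$\dim\operatorname{span}\{w_I\}$ & number of $\eta_a=s/4\pi$ & number of $\eta_a<s/4\pi$\\\hline
$0$&$5$&$0$\\
$1$&$2$&$3$\\
$2$ or $3$&$0$&$5$
\end{tabular}
\end{center}
In the middle row the brane is axisymmetric, by Theorem \ref{unique}. We label its viscosities $\eta_2$, $\eta_1$, $\eta_0$ by helicity.

The neutral magnetic brane dual to $\mathcal N=4$ super-Yang--Mills theory \cite{dk} belongs to this row. Its Chern--Simons term plays no role, because $F\wedge F=0$ on the ansatz. Thus $\eta_2=s/4\pi$, while both $\eta_1$ and $\eta_0$ are strictly smaller at every nonzero field.

The axion-deformed $\mathcal N=4$ plasma of Mateos and Trancanelli \cite{mt} also belongs to this row, and here we can say more. It has one dilaton with $\mathfrak g=\frac12$, and $E=\frac12a^2e^{2\phi}G^{zz}$. Write $e^{-2b/3}G=\operatorname{diag}(e^{-w},e^{-w},e^{2w})$. The background and the helicity-zero modes lie in the flat, totally geodesic $(w,\phi)$ plane, on which
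\begin{equation}
|dX|^2=\tfrac32dw^2+\tfrac12d\phi^2,\qquad E=\tfrac12a^2e^{-2b/3}e^{2(\phi-w)} .
\end{equation}
The vectors $e_1=(\partial_w+\partial_\phi)/\sqrt2$ and $e_2=(\partial_w-3\partial_\phi)/\sqrt6$ are orthonormal. Since $U$ is constant along $e_1$, equation \eqref{bgb} gives $\ip v{e_1}=0$, and hence $\mathcal Me_1=0$. The two components of $J$ therefore decouple, and the $e_1$ component of a static solution is constant.

The unit helicity-zero strain is $\sqrt{2/3}\,\partial_w=\frac{\sqrt3}2e_1+\frac12e_2$. Let $j$ be the ratio of the horizon and boundary values of the $e_2$ component. It is nonzero because $\mathcal T_0$ is invertible, and $j^2<1$ by Theorem \ref{main}. Equation \eqref{horizon} gives $4\pi\eta_0/s=\frac34+\frac14j^2$, so
\begin{equation}\label{mtbound}
\frac3{16\pi}<\frac{\eta_0}s<\frac1{4\pi}\qquad\text{for all }a\neq0 .
\end{equation}
At small anisotropy, \eqref{weak} with $C_{4,1}=\frac12\ln2$ gives
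\begin{equation}
\frac{4\pi\eta_1}s=1-\frac{\ln2}{4\pi^2}\frac{a^2}{T^2}+\dots,\qquad\frac{4\pi\eta_0}s=1-\frac{\ln2}{3\pi^2}\frac{a^2}{T^2}+\dots,
\end{equation}
and the first of these is the known result \cite{rs,mamorg}. So $\eta_0$ is the smallest viscosity at weak anisotropy. At strong anisotropy $\eta_1/s$ vanishes as $(T/a)^{2/3}$ \cite{jst}, and \eqref{mtbound} shows that the order is reversed.

\subsection{M2-branes and holographic solids}

For $n=2$, every traceless strain preserves a two-form. Both shear viscosities of the dyonic M2-brane plasma therefore equal $s/4\pi$, as expected. On the other hand, a nonzero traceless symmetric $2\times2$ matrix has no kernel. So in any model \eqref{standard}, a single nonzero axion gradient lowers both viscosities strictly below $s/4\pi$. This extends the linear axion result of \cite{hrs} from equal orthogonal gradients to arbitrary ones.

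Holographic solids \cite{abp} have $n$ axions $\chi^I$ with independent gradients, and a Lagrangian that depends on $\mathcal I^{IJ}=\partial\chi^I\cdot\partial\chi^J$. Any positive combination of nonconstant monomials $(\tr\mathcal I)^{m_1}(\det\mathcal I)^{m_2}$ with $m_1,m_2\ge0$ satisfies \eqref{convex}, since each monomial is log-convex. The bound \eqref{bound} thus holds for these solids under any finite background shear, such as that studied in \cite{shear}. On such backgrounds a further strain along the existing one has $\mu\neq0$ in general, so the full identity \eqref{key} is needed.

\section{Conclusion}

For static homogeneous branes supported by fluxes, the KSS value is an upper bound on the whole shear viscosity tensor. By \eqref{horizon}, the viscosity measures how much of a boundary strain reaches the horizon. By \eqref{key}, the strain cannot be amplified on its way in. For the matter \eqref{standard}, the universal components are exactly those of strains that preserve the fluxes.

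Some restriction on the matter is needed, since the $p$-wave superfluid has a shear viscosity above $s/4\pi$ \cite{ekz}. Our hypotheses exclude non-abelian condensates. They also exclude scalars dual to relevant operators, whose potentials are not convex, and backgrounds sourced by Chern--Simons terms. We have not addressed existence: the theorems apply to every brane with the stated regularity. It remains open whether the bound survives when the bulk metric is inhomogeneous.

\end{document}
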